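\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\define}[1]{\textbf{#1}}

\begin{document}

\title{Fixed points and stretch factors of pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a strongly irreducible pseudo-Anosov map with stretch factor $\lambda$, on a surface of genus $g$ with $p$ punctures, has at least $\lambda^{1/(2g+p)}$ fixed points, up to explicit errors that are polynomial in $g$ and $p$. This makes a theorem of Aougab, Futer, and Taylor effective. The exponent is asymptotically optimal for closed surfaces; in particular, the number of fixed points need not be comparable to $\lambda$. For arbitrary pseudo-Anosov maps we obtain the exponent $1-1/\ell$, where $\ell$ is the stable translation length in the curve graph. We also prove that in large genus, a fixed-point-free pseudo-Anosov map moves some curve a distance at most $4$.
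\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an orientable surface of genus $g$ with $p$ punctures, with empty boundary and $\chi(S)<0$. Let $f\colon S\to S$ be an orientation-preserving pseudo-Anosov homeomorphism with stretch factor $\lambda=\lambda(f)$. This paper determines, asymptotically, which power of $\lambda$ bounds the number of fixed points of $f$ from below.

The map $f$ is \define{strongly irreducible} if every essential simple closed curve has positive geometric intersection number with its image. For such maps, Aougab, Futer, and Taylor \cite[Theorem 1.1]{AFT} proved that $\log\#\Fix(f)$ and $\log\lambda$ agree up to additive and multiplicative errors depending on $S$. To our knowledge, theirs is the only earlier lower bound of this kind. Its constants come from distance formulas and are not explicit. In the other direction, $\#\Fix(f)$ is bounded above by a linear function of $\lambda$ \cite[Remark 7.7]{AFT}, and $\#\Fix(f^j)$ is asymptotic to $\lambda^j$. The natural guess is therefore that $\#\Fix(f)$ is comparable to $\lambda$ whenever $f$ is strongly irreducible. We will see that this guess is wrong.

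\subsection*{Main results}

Throughout the paper, we write
\[
n=|\chi(S)|,\qquad m=n+2=2g+p,\qquad Q=\#\Fix(f)+3n .
\]

\begin{theorem}\label{th:main}
If $f\colon S\to S$ is a strongly irreducible pseudo-Anosov, then
\[
\#\Fix(f)\;\ge\;\frac{\lambda^{1/(2g+p)}}{5000\,(2g+p)^2}-3|\chi(S)| .
\]
\end{theorem}

To discuss sharpness, let $\kappa(S)$ be the infimum of the numbers $\kappa$ for which an inequality $\lambda(f)\le C\,(\#\Fix(f)+1)^{\kappa}$ holds for all strongly irreducible pseudo-Anosov maps of $S$. The lower bound of \cite{AFT} says that $\kappa(S)<\infty$, the linear guess would give $\kappa(S)=1$, and Theorem~\ref{th:main} says that $\kappa(S)\le m$.

\begin{theorem}\label{th:sharp}
Suppose $m\ge5$. Then $m/4\le\kappa(S)\le m$. If in addition $p\le2$ or $g=0$, then
\[
m+1-\sqrt{8m}\;\le\;\kappa(S)\;\le\; m .
\]
Furthermore, $\kappa(S)\ge g$ for every closed surface of genus $g\ge2$.
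\end{theorem}

Thus the optimal exponent for closed surfaces is $(1+o(1))/(2g)$, and the linear guess fails in every genus $g\ge2$. We do not determine the exact value of $\kappa(S)$.

The dependence on the genus disappears from the exponent once $f$ moves curves farther. Suppose that $3g+p\ge5$, and let $\C(S)$ be the curve graph. Write $d(f)=\min_\alpha d_{\C}(\alpha,f\alpha)$ for the displacement of $f$, and $\ell_\C(f)>0$ for its stable translation length. Strong irreducibility is the condition $d(f)\ge2$.

\begin{theorem}\label{th:translation}
There is a universal constant $C$ such that the following holds for every pseudo-Anosov $f$ on a surface with $3g+p\ge5$.
\begin{enumerate}
\item $\displaystyle \#\Fix(f)\ge \frac{\lambda^{\,1-1/\ell_\C(f)}}{C\,n\,(1+\log\lambda)^{8}}-3n$.
\smallskip
\item If $d(f)\ge4$, then $\displaystyle \#\Fix(f)\ge \frac{\sqrt{\lambda}}{C\sqrt n}-3n$.
\end{enumerate}
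\end{theorem}

The exponent in (1) is also asymptotically optimal, and no lower bound on $\ell_\C(f)$ rescues the linear guess.

\begin{proposition}\label{prop:sharptranslation}
For each $\eta<1$, there is a closed surface $S$ on which no inequality $Q\ge c\,\lambda^{1-\eta/\ell_\C(f)}$ with $c>0$ holds for all pseudo-Anosov maps. Moreover, for every $D$, every closed surface of genus at least $2$ carries pseudo-Anosov maps $f_N$ with $\ell_\C(f_N)\ge D$ and $Q(f_N)/\lambda(f_N)\to0$.
\end{proposition}

\subsection*{Maps without fixed points}

Wright asked whether a closed surface can carry a fixed-point-free homeomorphism $f$ with $d(f)\ge3$; see \cite[Question 1.5]{AFT} and \cite{KL}. It suffices to consider pseudo-Anosov maps. Aougab, Futer, and Taylor deduced that each genus contains finitely many candidates up to conjugacy, and pointed out that an effective form of their theorem would bound the search. Theorem~\ref{th:main} provides this: every candidate satisfies $\lambda\le(50g)^{6g}$. We can also bound the displacement independently of the genus.

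\begin{theorem}\label{th:wright}
For every $\epsilon>0$ there is $g_0$ such that, if $S$ is closed of genus $g\ge g_0$ and $f$ is a pseudo-Anosov with $d(f)\ge5$, then
\[
\#\Fix(f)\ge g^{(1-\epsilon)(d(f)-3)} .
\]
In particular, in large genus every fixed-point-free pseudo-Anosov has $d(f)\le4$.
\end{theorem}

Wright's question itself remains open. In large genus, only displacements $3$ and $4$ are left.

\subsection*{Volume and Floer homology}

Let $M_f$ be the mapping torus of $f$. Kojima and McShane \cite{KM} proved that $\operatorname{Vol}(M_f)\le3\pi n\log\lambda$. For $S$ closed of genus at least $3$, work of Liu \cite{Liu} gives $\#\Fix(f)\le2\operatorname{rank}\widehat{HF}(M_f)$; see \cite[(1.2)]{AFT}. Inserting Theorem~\ref{th:main} between these inequalities makes \cite[Corollary 1.7]{AFT} explicit.

\begin{corollary}
If $S$ is closed of genus $g\ge3$ and $f$ is a strongly irreducible pseudo-Anosov, then
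\[
\operatorname{Vol}(M_f)\le12\pi g(g-1)\,\log\Big(40000\,g^2\big(\operatorname{rank}\widehat{HF}(M_f)+3g\big)\Big).
\]
\end{corollary}

\subsection*{Proof strategy and organization}

As in the fundamental lemma of \cite[Lemma 3.1]{AFT}, and in the classical Anosov closing lemma, our fixed points come from flat rectangles that cross their images. We use this mechanism in reverse, and at a random point of the surface. If there are few fixed points, then a vertical segment through a random point is unlikely to meet the image of a horizontal segment through that point. This is proved in Section~\ref{sec:closing}, after some background in Section~\ref{sec:background}. It replaces the veering triangulations and distance formulas of \cite{AFT}.

In Section~\ref{sec:main}, we use these segments to produce curves $c_0,\dots,c_h$ such that $f(c_i)$ misses $c_j$ whenever $i<j$. For strongly irreducible $f$, the length of such a pattern is limited by the topology of $S$. This limit is a variant of the bound on half-graphs in $\C(S)$ due to Bering, Conant, and Gaster \cite{BCG}, who also note that connectedness brings their bound down to $2g+p$. Section~\ref{sec:without} proves Theorems~\ref{th:translation} and~\ref{th:wright}.

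Section~\ref{sec:examples} proves Theorem~\ref{th:sharp} and Proposition~\ref{prop:sharptranslation}. The examples compose Dehn twists with a rotation, as in Penner \cite{Penner}. We analyze them by ping-pong with the Behrstock inequality, following the method of Clay, Leininger, and Mangahas \cite{CLM}; see also Runnels \cite{Runnels}.

\section{Background}\label{sec:background}

A \define{curve} is an essential simple closed curve: it bounds neither a disk nor a once-punctured disk. Two curves \define{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. When $3g+p\ge5$, crossing curves satisfy Hempel's inequality \cite{Hempel,Schleimer}:
\begin{equation}\label{eq:hempel}
d_\C(\beta,\gamma)\le2+2\log_2 i(\beta,\gamma).
\end{equation}

\subsection{The flat structure}

We refer to \cite{FLP} for the basic theory. The invariant foliations of $f$ define a singular flat metric on $S$, which we scale to have area $1$. Its area measure $\mu$ is an $f$--invariant probability measure. The map $f$ stretches horizontal lengths by $\lambda$ and vertical lengths by $\lambda^{-1}$. Both foliations are minimal and have no closed leaves.

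Let $\Sigma$ be the set of singularities and punctures. A point of $\Sigma$ with $k$ prongs has $2k$ quadrants. We have $k\le3(k-2)$ at an interior singularity and $k\le3(k-2)+4$ at a puncture. Since $\sum_\Sigma(k-2)=4g-4$, there are at most $12g-12+4p\le6n$ prongs. Thus $\Sigma$ has at most $12n$ quadrants, and $\Sigma\cup\Fix(f)$ has at most $4Q$.

A point $y$ is \define{generic} if its horizontal and vertical leaves avoid $\Sigma$ and are not $f$--invariant. An invariant nonsingular leaf contains a fixed point, so almost every point is generic. All base points below are generic. Let $H(y,b)$ be the horizontal segment of radius $b$ centered at $y$, and $V(y,a)$ the vertical segment of radius $a$. These are embedded arcs, and
\[
fH(y,b)=H(fy,\lambda b),\qquad fV(y,a)=V(fy,a/\lambda).
\]
We write $|\cdot|$ for length. Since sliding along leaves preserves area, every horizontal segment $I$ and measurable set $Z$ satisfy
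\begin{equation}\label{eq:average}
\int\#\big(V(y,a)\cap I\big)\,d\mu(y)=2a|I|,\qquad \int\big|V(y,a)\cap Z\big|\,d\mu(y)=2a\,\mu(Z).
\end{equation}
The same identities hold with the two directions exchanged.

A finite connected graph in $S$ is \define{essential} if each of its neighborhoods contains a curve.

\begin{lemma}\label{lem:essential}
Let $H$ and $V$ be horizontal and vertical segments in nonsingular leaves.
\begin{enumerate}
\item A simple loop formed by an arc of $H$ and an arc of $V$ does not bound a disk.
\item If $\#(H\cap V)\ge3$, then $H\cup V$ is essential. In fact, each of its neighborhoods contains a curve running at most twice along each edge.
\end{enumerate}
\end{lemma}

\begin{proof}
A disk as in (1) would have nonpositive interior curvature and total boundary turning at most $\pi$, contradicting Gauss--Bonnet. Consequently, inside a disk whose cone angles are all at least $2\pi$, a horizontal and a vertical segment meet at most once.

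For (2), shorten $V$ so that $\#(H\cap V)=3$. Then $H\cup V$ does not lie in a disk. Nor does it lie in a once-punctured disk: in the double cover branched at the puncture, a lift of $H$ would meet each of the two lifts of $V$ at most once.

A regular neighborhood of $H\cup V$ has Euler characteristic $-1$. If it is a one-holed torus, then some simple cycle of $H\cup V$ is nonseparating. Otherwise it is a pair of pants. If all three boundary components were inessential, they would bound disks or once-punctured disks on the outside. Then $S$ would be a sphere with at most three punctures, which carries no pseudo-Anosov map. So some boundary component is the required curve.
\end{proof}

\subsection{Annular projections}

This subsection is needed only in Section~\ref{sec:examples}. For curves $\beta,\gamma$ crossing a curve $c$, let $d_c(\beta,\gamma)$ be the diameter of their projections to the annular complex of $c$ \cite{MM}. It satisfies the triangle inequality and is natural under homeomorphisms. Let $T_c$ be the Dehn twist about $c$. There is a universal constant $K_0\ge1$ with the following properties.
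\begin{enumerate}
\item[(A1)] If $i(\beta,\gamma)=0$, then $d_c(\beta,\gamma)\le K_0$.
\item[(A2)] $d_c(\beta,T_c^\nu\beta)\ge|\nu|-K_0$.
\item[(A3)] If $\beta,c,c'$ pairwise cross, then $\min\{d_c(\beta,c'),\,d_{c'}(\beta,c)\}\le K_0$.
\item[(A4)] $i(\beta,\gamma)\ge\big(d_c(\beta,\gamma)-K_0\big)\,i(\beta,c)\,i(\gamma,c)$.
\end{enumerate}
The first two are in \cite{MM}, and (A3) is the Behrstock inequality \cite{Behrstock,Mangahas}. Property (A4) is also standard. To see it, realize the curves as hyperbolic geodesics. In the annular cover of $c$, each of the $i(\beta,c)$ lifts of $\beta$ crossing the core meets each of the $i(\gamma,c)$ such lifts of $\gamma$ at least $d_c(\beta,\gamma)-O(1)$ times. Each end of a lift makes at most half a turn outside the standard collar of $c$. Hence all but boundedly many of the crossings of each pair lie in the collar, which embeds in $S$.

\section{The closing lemma}\label{sec:closing}

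This section contains the two measure estimates behind all of our lower bounds. The first says that when $Q$ is small, segments through a random point avoid the images of transverse segments through that point.

\begin{lemma}[Closing]\label{lem:closing}
Suppose that $\lambda\ge16Q$. Then, for all $a,b>0$,
\begin{enumerate}
\item $\mu\{y: V(y,a)\cap fH(y,b)\neq\emptyset\}\le16\,Q\,ab$,
\item $\mu\{y: H(y,b)\cap fV(y,a)\neq\emptyset\}\le13\,n\,ab/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $y$ is \define{$(b,a)$--close} to a set $E$ if a straight segment of width at most $b$ and height at most $a$ joins $y$ to $E$. Each quadrant at a point of $E$ contributes area at most $ab$ to the set of such $y$. If $y$ is not $(b,a)$--close to $\Sigma$, the exponential map at $y$ gives an isometric immersion of $[-b,b]\times[-a,a]$ into the complement of $\Sigma$. This immersion need not be injective.

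For (1), the points that are $(2b,2a)$--close to $\Sigma\cup\Fix(f)$ have measure at most $16Qab$. Let $y$ be any other point, with immersion $\phi$ of $B=[-2b,2b]\times[-2a,2a]$. Suppose that $f\phi(h,0)=\phi(0,v)$ for some $|h|\le b$ and $|v|\le a$. Near $(h,0)$, we then have $f\circ\phi=\phi\circ A$ for an affine map
\[
A(x_1,x_2)=\big(\pm\lambda(x_1-h),\ v\pm x_2/\lambda\big).
\]
Both sides of this identity are affine in flat charts, so it persists on the convex set $B\cap A^{-1}(B)$. Since $\lambda\ge2$, the fixed point $x$ of $A$ satisfies $|x_1|\le2b$ and $|x_2|\le2a$. Thus $\phi(x)$ is a fixed point of $f$ to which $y$ is $(2b,2a)$--close, a contradiction.

For (2), discard the points that are $(b,a/\lambda)$--close to $\Sigma$. They have measure at most $12nab/\lambda$. Let $y$ be a remaining point, with immersion $\phi$ of $[-b,b]\times[-a/\lambda,a/\lambda]$. If $H(y,b)$ meets $fV(y,a)=V(fy,a/\lambda)$, then $fy=\phi(h,v)$ for some $(h,v)$ in this rectangle. Hence
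\[
\phi(0,v)\in V(y,a/\lambda)\cap H(fy,b)=V(y,a/\lambda)\cap fH(y,b/\lambda).
\]
By (1), this happens on a set of measure at most $16Qab/\lambda^2\le nab/\lambda$.
\end{proof}

The second estimate is a form of Kac's recurrence lemma. Together with Lemma~\ref{lem:essential}, it supplies curves.

\begin{lemma}[Recurrence]\label{lem:recurrence}
The set $Z=\{y:\#(V(y,a)\cap H(y,b))\le2\}$ has measure at most $2/(ab)$.
\end{lemma}

\begin{proof}
Let $J$ be a vertical segment of length $a$ in a nonsingular leaf. Then $J\subset V(y,a)$ for every $y\in J$. If the segments $H(y_i,b/2)$ shared a point for three distinct $y_i\in J\cap Z$, then all three $y_i$ would lie in $V(y_1,a)\cap H(y_1,b)$, which is impossible. So the segments $H(y,b/2)$ with $y\in J\cap Z$ cover each point of $S$ at most twice. Comparing areas gives $b\,|J\cap Z|\le2$. Now take $J=V(y,a/2)$ and average over $y$, using \eqref{eq:average}.
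\end{proof}

\section{The proof of Theorem~\ref{th:main}}\label{sec:main}

The theorem follows by comparing two statements about the following configuration.

\begin{definition}
A \define{ladder of height $h$} is a sequence of essential graphs $\Gamma_0,\dots,\Gamma_h$, each a union of horizontal and vertical segments, which have a point in common and satisfy $f(\Gamma_i)\cap\Gamma_j=\emptyset$ whenever $i<j$.
\end{definition}

\begin{proposition}\label{prop:ladderexists}
Let $f$ be any pseudo-Anosov and $h\ge2$. If $\lambda\ge360\,hn\,(450h^2Q)^h$, then there is a ladder of height $h$.
\end{proposition}

\begin{proof}
Set $R=\sqrt{9h}$ and $r=450h^2Q$. For a random point $y$, define
\[
\Gamma_j=V(y,Rr^{-j})\cup H(y,Rr^{j}),\qquad 0\le j\le h .
\]
We ask that $y$ satisfy three conditions.
\begin{enumerate}
\item Every $\Gamma_j$ is essential. By Lemmas~\ref{lem:essential} and~\ref{lem:recurrence}, this fails with probability at most $2(h+1)/R^2\le1/3$.
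\item $V(y,Rr^{-j})\cap fH(y,Rr^{j-1})=\emptyset$ for $1\le j\le h$. By Lemma~\ref{lem:closing}(1), this fails with probability at most $16hQR^2/r=0.32$.
\item $H(y,Rr^h)\cap fV(y,R)=\emptyset$. By Lemma~\ref{lem:closing}(2), this fails with probability at most $13nR^2r^h/\lambda\le0.325$.
\end{enumerate}
The three bounds sum to less than $1$, so some generic $y$ satisfies all three conditions. Let $i<j$. By (2), the horizontal part of $f(\Gamma_i)$ misses the vertical part of $\Gamma_j$. By (3), its vertical part misses the horizontal part of $\Gamma_j$. Parallel parts lie in different leaves, because $y$ is generic.
\end{proof}

The next proposition is the only place where the proof of Theorem~\ref{th:main} uses strong irreducibility. It should be compared with the nested subsurface argument of \cite{BCG}.

\begin{proposition}\label{prop:ladderbound}
If $f$ is strongly irreducible, every ladder has height at most $n+1$.
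\end{proposition}

\begin{proof}
Let $\Gamma_0,\dots,\Gamma_h$ be a ladder. For $0\le j<h$, the graphs
\[
A_j=f(\Gamma_0\cup\dots\cup\Gamma_j),\qquad B_j=\Gamma_{j+1}\cup\dots\cup\Gamma_h
\]
are connected, essential, and disjoint. Choose regular neighborhoods $N_j$ of $B_j$ that miss $A_j$, with $N_{j+1}\subset\operatorname{int}N_j$. Let $U_j$ be the closure of the component of $S\smallsetminus N_j$ containing $A_j$, and let $W_j$ be the closure of $S\smallsetminus U_j$. Then $U_j\subset\operatorname{int}U_{j+1}$. Both $U_j$ and $W_j$ are connected, and both contain curves.

Every component of $\partial U_j$ is essential, since a disk or once-punctured disk bounded by it would contain $U_j$ or $W_j$. It follows that $U_j$, $W_j$, and each component of $E_j=U_{j+1}\cap W_j$ have $\chi\le0$, with equality only for annuli.

We claim that $\chi(U_{j+1})<\chi(U_j)$ for $0\le j\le h-2$. If not, every component of $E_j$ is an annulus. Such an annulus cannot have both boundary components in $\partial U_{j+1}$, because $U_{j+1}$ is connected. If both lay in $\partial U_j$, the annulus would be all of $W_j$. This is impossible too, because $\Gamma_h\subset W_j$ misses $U_{j+1}$. Thus $U_{j+1}$ is obtained from $U_j$ by adding collars.

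Now choose a curve $c$ so close to $\Gamma_{j+1}$ that $c\subset\operatorname{int}N_j$ and $f(c)\subset U_{j+1}$. Then $f(c)$ can be isotoped into $U_j$, which misses $c$. This contradicts strong irreducibility and proves the claim. Therefore
\[
0\ge\chi(U_0)>\chi(U_1)>\dots>\chi(U_{h-1})\ge\chi(S),
\]
and so $h-1\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:ladderbound}, there is no ladder of height $m=n+2$. Since $m\ge3$, we have $360mn\le11^m$. So Proposition~\ref{prop:ladderexists} gives
\[
\lambda<360\,mn\,(450m^2Q)^m\le(5000\,m^2Q)^m. \qedhere
\]
\end{proof}

\section{Without strong irreducibility}\label{sec:without}

\subsection{Translation length}

We begin with the easier half of Theorem~\ref{th:translation}.

\begin{proof}[Proof of Theorem~\ref{th:translation}(2)]
Suppose there is a ladder of height $2$, and choose curves $c_j$ very close to its graphs $\Gamma_j$. Consecutive terms of the sequence $c_1,\,fc_0,\,c_2,\,fc_1$ are disjoint, so $d(f)\le3$. Hence, if $d(f)\ge4$, Proposition~\ref{prop:ladderexists} gives $\lambda<720\,n\,(1800Q)^2$.
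\end{proof}

For the other half, we use Lemma~\ref{lem:closing} to build a path in $\C(S)$ that makes fast progress along the orbit of a curve.

\begin{proof}[Proof of Theorem~\ref{th:translation}(1)]
Write $\ell=\log\lambda$ and $\ell_\C=\ell_\C(f)$. We may assume that $\ell_\C\ge1$ and $\lambda\ge16Q$, since otherwise the statement holds with $C=16$. Set
\[
M=\lceil\ell\rceil,\qquad R=\sqrt{20M},\qquad D=2+2\log_2(6400M),
\]
and define $\Gamma(y,t)=V(y,Re^{-t})\cup H(y,Re^{t})$. Note that $f\Gamma(y,t)=\Gamma(fy,t+\ell)$. Call $\Gamma(y,t)$ \define{recurrent} if its two segments meet at least three times.

\begin{claim}\label{claim:step}
Let $u=M'\ell/M$ for a positive integer $M'$. If
\[
1000\,nM^2\le e^u\le\frac{\lambda}{1000\,M^2Q},
\]
then $u\le\ell/\ell_\C+2D$.
\end{claim}

To prove the claim, fix a point $z$ for which $\Gamma(z,0)$ is recurrent. For a random point $y$, let $\Gamma_j=\Gamma(f^jy,ju)$ for $0\le j\le M$. Observe that $f^{-M'}\Gamma_M=\Gamma(f^{M-M'}y,0)$, and that each $f^jy$ is distributed according to $\mu$. We impose three conditions.
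\begin{enumerate}
\item Every $\Gamma_j$ is recurrent. By Lemma~\ref{lem:recurrence}, this fails with probability at most $2(M+1)/R^2\le0.2$.
\item $\Gamma_j\cap\Gamma_{j+1}=\emptyset$ for all $j<M$. Since $\Gamma_{j+1}=f\Gamma(f^jy,\,ju+u-\ell)$, Lemma~\ref{lem:closing} bounds the probability of failure by
\[
M\big(16QR^2e^{u}/\lambda+13nR^2e^{-u}\big)\le0.32+0.26 .
\]
\item Each of $\Gamma_0$ and $f^{-M'}\Gamma_M$ meets $\Gamma(z,0)$ in at most $80R^2$ points. By \eqref{eq:average}, the expected number of points is $8R^2$ in each case. So this fails with probability at most $0.2$.
\end{enumerate}
Choose $y$ satisfying all three conditions, and such that the intersections in (3) are transverse and avoid all vertices. Let $c_j$ and $\gamma$ be curves very close to $\Gamma_j$ and $\Gamma(z,0)$, as in Lemma~\ref{lem:essential}(2). Then $d_\C(c_0,c_M)\le M$. Both $i(\gamma,c_0)$ and $i(f^{M'}\gamma,c_M)$ are at most $4\cdot80R^2=6400M$. By \eqref{eq:hempel} and subadditivity,
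\[
M'\ell_\C\le d_\C(\gamma,f^{M'}\gamma)\le M+2D .
\]
Multiplying by $\ell/(M\ell_\C)\le1$ proves the claim.

Now let $u_0=\max\{\log(1000nM^2),\ \ell/\ell_\C+2D\}$. Since $4/\log2<6$, we have $e^{u_0}\le C_1nM^6\lambda^{1/\ell_\C}$ for a universal constant $C_1$. Since $\ell/M\le1$, some multiple $u$ of $\ell/M$ lies in $(u_0,u_0+1]$. This $u$ violates the conclusion of Claim~\ref{claim:step}, so it must violate the upper bound in the hypothesis. Hence
\[
Q>\frac{\lambda e^{-u}}{1000M^2}\ge\frac{\lambda^{1-1/\ell_\C}}{1000\,e\,C_1\,nM^8}. \qedhere
\]
\end{proof}

\subsection{Displacement}

Theorem~\ref{th:wright} rests on the following estimate, which does not involve $\lambda$.

\begin{proposition}\label{prop:twocurves}
If $f$ is a pseudo-Anosov map of a closed surface, there are curves $\beta,\gamma$ with $i(\beta,f\gamma)=0$ and $i(\beta,\gamma)\le17Q$.
\end{proposition}

\begin{proof}
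Let $J$ be a vertical segment centered at a generic point. Choose a point of $J$ and a side of $J$ uniformly at random, and let $\zeta$ be the horizontal arc that starts there and ends at its first return to $J$. By Lemma~\ref{lem:essential}(1), $\zeta$ and a subarc of $J$ form a curve $c(\zeta)$. By minimality, almost every point of $S$ lies on exactly one return arc, and each return arc arises from both of its ends. Therefore, for any vertical arc $W$ in another leaf,
\begin{equation}\label{eq:return}
\EE\,|\zeta|=1/|J|,\qquad \EE\,\#(\zeta\cap W)=|W|/|J| .
\end{equation}
The same construction applies to vertical return arcs of a horizontal segment. Below, parallel arcs almost surely lie in different leaves, so we only count transverse intersections.

Suppose first that $\lambda<16Q$, and let $\gamma=c(\zeta)$. Then $i(\gamma,f\gamma)\le\#(\zeta\cap f^{-1}J)+\#(\zeta\cap fJ)$, and the right side has mean $\lambda+\lambda^{-1}\le17Q$. For a suitable $\zeta$, we may take $\beta=f\gamma$.

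Now suppose that $\lambda\ge16Q$, and let $a=(20Q)^{-1/2}$. By Lemma~\ref{lem:closing}, there is a point $y$ such that $J=V(y,a)$ and $I=H(y,a)$ satisfy
\[
J\cap fI=\emptyset,\qquad I\cap fJ=\emptyset .
\]
If $\#(I\cap J)\ge2$, then $I\cup J$ contains a curve $\gamma$. This curve misses $f\gamma$, and we take $\beta=\gamma$.

Otherwise $I\cap J=\{y\}$. Let $\zeta$ and $\zeta'$ be independent random return arcs of $J$ and $I$, respectively. By \eqref{eq:return},
\[
\EE\,\#(\zeta\cap\zeta')=\frac1{|I||J|}=5Q,\qquad \EE\,\#(\zeta\cap f\zeta')=\frac{5Q}{\lambda}<\frac12 .
\]
So we can choose them with $\#(\zeta\cap\zeta')\le10Q$ and $\zeta\cap f\zeta'=\emptyset$. Then $\beta=c(\zeta)$ and $\gamma=c(\zeta')$ satisfy $\beta\cap f\gamma=\emptyset$ and $i(\beta,\gamma)\le10Q+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wright}]
We may assume $\epsilon\le1/2$. Aougab \cite[Theorem 1.2]{Aougab} proved that for each $\theta\in(0,1)$ and all large $\xi=3g-4$, curves at distance at least $k\ge3$ intersect at least $(\xi^\theta/\psi(\xi))^{k-2}$ times, where $\psi(\xi)=O(\log\xi)$. Take $\theta=1-\epsilon/2$. For large $g$, we have $\xi^\theta/\psi(\xi)\ge119\,g^{1-\epsilon}$.

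The curves of Proposition~\ref{prop:twocurves} satisfy $d_\C(\beta,\gamma)\ge d(f)-1$. Setting $G=g^{(1-\epsilon)(d(f)-3)}$, we obtain $17Q\ge119G$. Since $d(f)\ge5$, we have $G\ge g$. Hence $\#\Fix(f)\ge7G-6g\ge G$.
\end{proof}

\section{Examples and constructions}\label{sec:examples}

In our examples, $k$ packets of Dehn twists chase one another around a cyclic chain of curves, and $f$ permutes the packets cyclically. The stretch factor records the many large twists met by following one packet. A fixed point has to travel from one packet to the image packet, and can meet very few large twists on the way.

\subsection{Necklaces}

A \define{necklace} of length $L\ge5$ is a family of curves $\alpha_j$, $j\in\ZZ/L$, that fills $S$, such that $\alpha_i$ and $\alpha_j$ cross if $i-j=\pm1$ and are disjoint for all other $i\ne j$. It is \define{symmetric} if an orientation-preserving homeomorphism $\rho$ of order $L$ satisfies $\rho(\alpha_j)=\alpha_{j+1}$. We write $T_j=T_{\alpha_j}$.

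\begin{construction}[Necklaces]\label{const:necklace}
Cut the unit circle into $L$ arcs at the $L$th roots of unity.
\begin{enumerate}
\item Puncture the sphere at these roots. The boundaries of neighborhoods of the arcs form a symmetric necklace with $L=p$.
\item The preimages of the arcs on the hyperelliptic surface $w^2=z^L-1$ form a symmetric necklace, with $\rho(z,w)=(e^{2\pi i/L}z,w)$. We may keep or remove the points over $\infty$. This gives $L=2g+2$ for $p=0,2$ and $L=2g+1$ for $p=1$.
\item Let $g\ge1$ and $p\ge3$. A chain of curves $a_1,\dots,a_{2g+1}$ cuts the closed surface of genus $g$ into two disks, each bordering both $a_1$ and $a_{2g+1}$. Draw an embedded path that crosses $a_{2g+1}$ once, then crosses $a_1$ once, and otherwise avoids the chain. Place punctures at its two ends, and $p-2$ more between the two crossings. Let $b_1,\dots,b_{p-1}$ bound neighborhoods of the subpaths between consecutive punctures. Then $a_1,\dots,a_{2g+1},b_1,\dots,b_{p-1}$ is a necklace with $L=2g+p$.
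\end{enumerate}
\end{construction}

The rest of the section is devoted to the following proposition and its consequences.

\begin{proposition}\label{prop:examples}
Fix a necklace of length $L$, and integers $k\ge2$ and $s\ge1$ with $q=L-2k\ge1$. Assume that the necklace is symmetric or that $s=2(k-1)$. Set $\omega=s+q(1-1/k)$. Then there are strongly irreducible pseudo-Anosov maps $f_N$, defined for all large $N$, such that
\[
\#\Fix(f_N)=O(N^s),\qquad \lambda(f_N)\ge(N/3)^{\omega},\qquad \ell_\C(f_N)\ge\frac{\omega}{q+1}.
\]
\end{proposition}

\subsection{The maps}

Let $P=\ZZ^2/\langle(k,-q)\rangle$, and call its elements \define{blocks}. Define homomorphisms
\[
t\colon P\to\ZZ,\quad t(i,j)=qi+kj,\qquad\qquad \pi\colon P\to\ZZ/L,\quad \pi(i,j)=j-2i .
\]
We call $t$ the \define{time}. Fix a large integer $M$, to be specified below, and let $N\ge M$. To a block $x$ we associate the mapping class
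\[
B_x=T_{\pi(x)+1}^{M}\;T_{\pi(x)}^{M}\;T_{\pi(x)+1}^{N}.
\]
Its three factors, from left to right, are the \define{letters} $x_1,x_2,x_3$. Each letter $e$ has a \define{position} $z(e)\in\ZZ/L$ and an exponent $\nu_e\in\{M,N\}$, and it has the time of its block. The letter $x_3$ is called \define{heavy}. The group $P$ acts on letters by $x_a+y=(x+y)_a$.

Suppose that letters of two distinct blocks $x,y$ have equal or adjacent positions. Then $y-x$ has a representative $(i,j)$ with $\delta=j-2i\in\{-2,\dots,2\}$, and
\begin{equation}\label{eq:time}
t(y)-t(x)=Li+k\delta .
\end{equation}
This is nonzero because $2k<L$. Thus blocks with the same time commute letter by letter.

Write all of the $B_x$ in a bi-infinite word, in order of increasing time. Define $G_t$ for $t\in\ZZ$ by $G_0=1$ and $G_{t+1}=G_t\prod_{t(x)=t}B_x$. More generally, let $G_e$ be the partial product of the word that stops just before the letter $e$, with the same normalization. Set $c_e=G_e(\alpha_{z(e)})$. Finally, define
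\[
\sigma=(k-1,s)\in P,\qquad \tau=t(\sigma)=k\omega,\qquad f=f_N=G_\tau\,\rho^{\pi(\sigma)} .
\]
When $s=2(k-1)$ we have $\pi(\sigma)=0$, and $\rho$ is not needed. Since $B_{x+\sigma}=\rho^{\pi(\sigma)}B_x\rho^{-\pi(\sigma)}$, we have $G_{t+\tau}=fG_t\rho^{-\pi(\sigma)}$. Therefore
\begin{equation}\label{eq:equivariant}
f(c_e)=c_{e+\sigma}.
\end{equation}

Write $e\prec e'$ if $e$ precedes $e'$ in the word and their positions are equal or adjacent. Let $<$ be the partial order generated by $\prec$. It is $P$--invariant, independent of $M$ and $N$, and has finite intervals. We record three of its features.
\begin{enumerate}
\item[(P1)] For any block $x$, put $x'=x+(0,1)$ and $x''=x+(1,2)$. Then
\[
x_1\prec x_2\prec x_3\prec x'_1\prec x'_2\prec x'_3\prec x''_1 ,
\]
and $x_1,x_3,x'_2,x''_1$ are consecutive among the letters in position $\pi(x)+1$. This holds because $\ker\pi$ is generated by $(1,2)$.
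\item[(P2)] If $y=x+(i,j)$ with $i,j\ge0$, then $x_1\le y_1$ and $x_2\le y_2$. If also $j\ge1$, then $x_3<y_1$. This follows from (P1) and the relation $x_2\prec(x+(1,0))_1$.
\item[(P3)] If $t(y)-t(x)>q(k-1)$, then $x_3<y_1$. Indeed, the representative $(i,j)$ of $y-x$ with $0\le i\le k-1$ has $j\ge1$.
\end{enumerate}

Interchanging consecutive incomparable letters changes none of the curves $c_e$. So any finite set of letters that is convex for $<$ can be made consecutive in the word, in any order compatible with $<$.

If $e<e'$ with nothing in between, we call $e'$ an \define{upper cover} of $e$, and $e$ a \define{lower cover} of $e'$. By (P1), their positions are then adjacent. Making them consecutive shows that $c_e$ crosses $c_{e'}$. In the same way, incomparable letters have disjoint curves. This applies to two upper covers, or two lower covers, of a single letter.

\subsection{Ping-pong}

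\begin{lemma}\label{lem:local}
There is a constant $K$, independent of $M$ and $N$, such that $d_{c_e}(c_{e^-},c_{e^+})\ge\nu_e-K$ whenever $e^-$ is a lower cover and $e^+$ is an upper cover of $e$.
\end{lemma}

\begin{proof}
The interval $[e^-,e^+]$ has boundedly many letters, and all of them except $e^-,e,e^+$ are incomparable with $e$. Make the interval consecutive, in the order $e^-,W,e,e^+$, where $W$ is the product of the remaining letters. With $z=z(e)$, naturality gives
\[
d_{c_e}(c_{e^-},c_{e^+})=d_{\alpha_z}\big(\alpha_{z(e^-)},\ T_z^{\nu_e}W\alpha_{z(e^+)}\big).
\]
Each letter of $W$ fixes $\alpha_z$. Since $L\ge5$, it also fixes at least one of $\alpha_{z-1},\alpha_{z+1}$. So it acts as an isometry of the annular complex of $\alpha_z$ that moves the projection of $\alpha_{z-1}\cup\alpha_{z+1}$ a bounded amount, regardless of its exponent. Hence $d_{\alpha_z}(\alpha_{z(e^-)},W\alpha_{z(e^+)})$ is bounded, and (A2) completes the proof.
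\end{proof}

From now on, fix $M\ge20(K+K_0)$. Let $\beta$ be a curve crossing $c_e$. Say that $\beta$ is \define{before} $e$ if $d_{c_e}(\beta,c_{e^+})\ge M/3$ for some upper cover $e^+$. Say that $\beta$ is \define{after} $e$ if the same inequality holds for some lower cover. By Lemma~\ref{lem:local}, every curve crossing $c_e$ is before $e$ or after $e$, possibly both.

\begin{lemma}\label{lem:pingpong}
Suppose that $\beta$ is before $e$, and that $e<e'$. Then:
\begin{enumerate}
\item $\beta$ is before $e'$ and is not after $e'$;
\item $\beta$ crosses every curve that is after $e'$;
\item $i(\beta,c_{v})\ge\frac13\nu_{e'}\,i(\beta,c_{e'})$ for every upper cover $v$ of $e'$.
\end{enumerate}
The same statements hold with the order reversed and ``before'' and ``after'' exchanged.
\end{lemma}

\begin{proof}
By induction along a chain of covers, we may assume that $e'$ is an upper cover of $e$. Upper covers of $e$ have disjoint curves, so (A1) gives $d_{c_e}(\beta,c_{e'})\ge M/3-K_0>K_0$. By (A1) and (A3), $\beta$ crosses $c_{e'}$ and $d_{c_{e'}}(\beta,c_e)\le K_0$. Thus, for every lower cover $u$ and upper cover $v$ of $e'$,
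\[
d_{c_{e'}}(\beta,c_u)\le2K_0,\qquad d_{c_{e'}}(\beta,c_v)\ge\nu_{e'}-K-K_0 .
\]
These inequalities give (1), and the second gives (3) by (A4). If $\gamma$ is after $e'$, the first gives $d_{c_{e'}}(\beta,\gamma)\ge M/3-2K_0>K_0$. So (2) follows from (A1).
\end{proof}

\begin{lemma}\label{lem:transition}
For every curve $\beta$, there are letters $e<e'$, consecutive among the letters of some position, such that $\beta$ is after $e$ and before $e'$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of letters $e$ such that $\beta$ does not cross $c_e$. By Lemma~\ref{lem:pingpong}(1), the complement of $Z$ is the union of an upward closed set and a downward closed set. So $Z$ is convex.

Suppose that $Z$ contains letters in all $L$ positions. The convex hull of $L$ such letters is a finite subset of $Z$. Make it consecutive, and let $G$ be the partial product just before it. By induction along this subword, $G^{-1}\beta$ is disjoint from $\alpha_{z(e)}$, and hence fixed by the letter $e$, for each of its letters $e$. This is impossible, since the necklace fills. So there is a position $z$ such that $\beta$ is before or after each letter in position $z$.

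If $\beta$ were before all letters in position $z$, it would be before every letter, by (P3). Applying Lemma~\ref{lem:pingpong}(3) along a descending chain of covers would then give an infinite decreasing sequence of positive integers. Symmetrically, $\beta$ is not after all letters in position $z$. So there is a least letter $e'$ in position $z$ that $\beta$ is before. Let $e$ be the previous letter in that position.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:examples}}

We verify the four assertions in turn.

\smallskip\noindent\emph{Strong irreducibility.}
Let $\beta$ be a curve, with $e,e'$ as in Lemma~\ref{lem:transition}. By (P1), the pair $(e,e')$ has one of the forms
\begin{equation}\label{eq:pairs}
(x_1,\ x_3),\qquad \big(x_3,\ (x+(0,1))_2\big),\qquad \big(x_2,\ (x+(1,1))_1\big).
\end{equation}
Both coordinates of $\sigma$ are at least $1$, so in each case (P2) gives $e'<e+\sigma$. By \eqref{eq:equivariant}, $f\beta$ is after $e+\sigma$. Thus $\beta$ crosses $f\beta$, by Lemma~\ref{lem:pingpong}(2).

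\smallskip\noindent\emph{Stretch factor.}
Fix a block $x$ and let $\beta=c_{x_1}$. By Lemma~\ref{lem:local}, $\beta$ is before $x_2$. In $P$ we have $k\sigma=(0,\tau)$. By (P1), for each $r\ge1$ there is a chain of covers from $x_2$ to $x_1+rk\sigma$ that contains the $r\tau$ heavy letters $x_3+(0,j)$, $0\le j<r\tau$. Applying Lemma~\ref{lem:pingpong}(3) along this chain gives
\[
i(\beta,f^{rk}\beta)\ge(N/3)^{r\tau}.
\]
So $f$ has infinite order. Being strongly irreducible, it preserves no multicurve, and is therefore a pseudo-Anosov class. Intersection numbers grow at the exponential rate $\lambda$, so $\lambda\ge(N/3)^{\tau/k}=(N/3)^\omega$.

\smallskip\noindent\emph{Translation length.}
Let $t(\beta)$ be the largest time of a letter that $\beta$ is after. This is well defined by Lemmas~\ref{lem:pingpong} and~\ref{lem:transition} and (P3), and $t(f\beta)=t(\beta)+\tau$. By \eqref{eq:pairs}, $\beta$ is before some letter of time at most $t(\beta)+q+k$. Suppose that
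\[
t(\gamma)-t(\beta)>(q+k)+q(k-1)=k(q+1).
\]
Then (P3) and Lemma~\ref{lem:pingpong}(2) show that $\beta$ crosses $\gamma$. Hence $t$ is $k(q+1)$--Lipschitz on $\C(S)$, and $\ell_\C(f)\ge\tau/(k(q+1))=\omega/(q+1)$.

\smallskip\noindent\emph{Fixed points.}
We first show that in any chain
\begin{equation}\label{eq:chain}
e_1\prec e_2\prec\dots\prec e_r\prec e_1+\sigma,
\end{equation}
at most $s$ of the letters $e_1,\dots,e_r$ are heavy.

Consider a step of the chain from a block $x$ to a different block $y$, and represent $y-x$ by $(i,j)$ as in \eqref{eq:time}. Since $Li+k\delta>0$ and $2k<L$, either $i=0$ and $\delta\ge1$, or $i\ge1$. In both cases $j=2i+\delta\ge0$. A step that starts at a heavy letter leaves its block and starts in position $\pi(x)+1$. So it has $\delta\ge-1$, and hence $j\ge1$. The sum of all these representatives equals $(k-1+wk,\ s-wq)$ for some $w\in\ZZ$. Its first coordinate is nonnegative, so $w\ge0$. Its second coordinate is therefore at most $s$, which proves the assertion.

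Next, we build a representative $F$ of $f$ with few fixed point classes. Choose annular neighborhoods $A_j$ of the $\alpha_j$, meeting only for adjacent indices. Tile their union by squares, so that each $A_j$ is a cyclic row of squares. In the symmetric case, do this $\rho$--equivariantly. Represent $T_j^\nu$ by the linear shear of $A_j$, extended by the identity. It cuts each square of $A_j$ into $O(\nu)$ convex polygons, and maps each polygon affinely into a square. Let $F$ be the resulting representative of $G_\tau\rho^{\pi(\sigma)}$. Outside the annuli, $F=\rho^{\pi(\sigma)}$, and its fixed set there has boundedly many components.

Follow a square through the factors of $F$. Call a letter \define{active} if the current square lies in its annulus, and subdivide at every active letter. This covers the annuli by convex polygons, each mapped affinely by $F$ into a square. The number of polygons with a given set of active letters is $O(N^{h})$, where $h$ is the number of heavy active letters. Here and below, the constants are independent of $N$.

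Suppose that one of these polygons contains a fixed point $w$, and list its active letters $e_1,\dots,e_r$ in the order of the word. Consecutive active letters have intersecting annuli, so $e_j\prec e_{j+1}$. Moreover, $\rho^{\pi(\sigma)}(w)$ lies in the annuli of both $e_r$ and $e_1+\sigma$. So the active letters form a chain \eqref{eq:chain}, and $h\le s$. Since $F$ is affine on the polygon, its fixed points there form boundedly many convex sets, one for each common face of the initial and final squares.

The number of possible sets of active letters is independent of $N$. Hence $\Fix(F)$ is a union of $O(N^s)$ connected sets, and $F$ has $O(N^s)$ Nielsen fixed point classes. The fixed points of a pseudo-Anosov homeomorphism lie in distinct essential classes, and the number of essential classes is an isotopy invariant \cite{BK,JG}; for this purpose, punctures are replaced by boundary circles. So the pseudo-Anosov representative of $f$ has $O(N^s)$ fixed points. \qed

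\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The upper bound is Theorem~\ref{th:main}. Letting $N\to\infty$ in Proposition~\ref{prop:examples} gives $\kappa(S)\ge\omega/s$.

If $m\ge5$, Construction~\ref{const:necklace} provides a necklace of length $L\ge m$. Taking $k=s=2$ gives $\omega/s=L/4\ge m/4$.

If in addition $p\le2$ or $g=0$, the necklace is symmetric. So we may take $s=1$ and $k=\lceil\sqrt{L/2}\,\rceil$, which satisfies $2\le k<L/2$. Then
\[
\omega=L+3-2k-\frac Lk\ \ge\ L+1-\sqrt{8L}\ \ge\ m+1-\sqrt{8m}.
\]

Finally, a closed surface of genus $g\ge2$ has a symmetric necklace with $L=2g+2$. Taking $k=2$ and $s=1$ gives $\omega=g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharptranslation}]
Given $\eta<1$, which we may assume is positive, choose $k$ and an even $q$ so large that $\eta(q+1)<q(1-1/k)$. Use the closed surface with $2g+2=q+2k$, and let $s=1$. The maps $f_N$ satisfy
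\[
1-\frac{\eta}{\ell_\C(f_N)}\ \ge\ 1-\frac{\eta(q+1)}{\omega}\ >\ \frac s\omega ,
\]
where the middle term does not depend on $N$. On the other hand, $Q(f_N)=O(\lambda(f_N)^{s/\omega})$ and $\lambda(f_N)\to\infty$. This proves the first statement.

For the second, take $L=2g+2$ and $k=2$, so that $\omega=s+g-1$. Choose $s$ so large that $\omega\ge D(q+1)$. Then $\ell_\C(f_N)\ge D$, while $Q(f_N)/\lambda(f_N)=O(N^{1-g})$.
\end{proof}

\end{document}
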